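\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{note}{Note}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\Omt}{\tilde{\Omega}}
\newcommand{\Tht}{\tilde{\Theta}}
\newcommand{\hd}{\hat{\delta}}
\newcommand{\val}{\mathrm{val}}

\title{Directed Replacement Paths in the CONGEST Model:\\ Near Optimal Bounds for Every Accuracy and Path Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $(1+\epsilon)$-approximate Replacement Paths (RPaths) in directed weighted graphs in the CONGEST model, for every $0\le\epsilon\le 1$. Let the graph have $n$ nodes and undirected diameter $D$, let the input path have $h_{st}$ edges, and let $k=\min(h_{st},\lceil 1/\epsilon\rceil)$. We prove a lower bound of $\Omt(\min(\sqrt{nk},\,n^{2/3}+k)+D)$ rounds, and an upper bound that exceeds it only by polylog factors and an additive $\Ot(\sqrt n D^{1/4})$. The bounds match for all $h_{st}$ and $\epsilon$ when $D$ is polylogarithmic, and for all $D$ when $k\ge n^{1/3}$. For constant $\epsilon$ we also reduce RPaths to a logarithmic number of single source shortest path computations. This gives $\Tht(\sqrt n)$ rounds for $D\le n^{1/4-\Omega(1)}$, where the previous best bound was $\Ot(n^{2/3})$. Our main new tool is a deterministic algorithm that finds exact weighted distances along shortest paths of at most $H$ edges in $\Ot(H)$ rounds with polylogarithmic congestion.
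\end{abstract}

\section{Introduction}

Suppose that a network sends traffic from a node $s$ to a node $t$ along a shortest path $P_{st}$ with $h_{st}$ edges. To be ready for a link failure, it should know the length of the best $s$-$t$ route that avoids each edge of $P_{st}$. Finding these lengths is the Replacement Paths (RPaths) problem, and finding the smallest of them is the Second Simple Shortest Path (2-SiSP) problem.

Manoharan and Ramachandran~\cite{MR} began the systematic study of these problems in the CONGEST model. Their main theorem concerns directed weighted graphs with $n$ nodes and undirected diameter $D$. It shows that exact RPaths takes $\Tht(n)$ rounds in the worst case,\footnote{The notations $\Ot,\Omt,\Tht$ suppress factors polylogarithmic in $n$. Logarithms are to base 2.} and that $(1+\epsilon)$-approximation for constant $\epsilon$ takes between $\Omt(\sqrt n+D)$ and $\Ot(n^{2/3}+\sqrt{nh_{st}}+D)$ rounds. Chang, Chen, Dey, Mishra, Nguyen and Sanchez~\cite{CCD} improved the last bound to $\Ot(n^{2/3}+D)$.

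Two questions remained. Both papers ask where the complexity of approximation lies between $\sqrt n$ and $n^{2/3}$. Also, \cite{MR} asks whether the dependence on $h_{st}$ can be reduced. For the exact problem, the linear lower bound needs $h_{st}=\Theta(n)$, while the algorithms of~\cite{MR} already take linear time at $h_{st}=\sqrt n$.

In this paper we show that a single parameter, $\min(h_{st},1/\epsilon)$, governs both questions, and we determine the round complexity for all its values in networks of small diameter. In particular, the answer to the first question in such networks is $\sqrt n$, and exact RPaths is sublinear whenever $h_{st}$ and $D$ are polynomially smaller than $n$.

\subsection{Preliminaries}\label{sec:prelim}

\noindent\textbf{The CONGEST Model.}
The nodes of a graph $G=(V,E)$ are processors with distinct $O(\log n)$-bit identifiers and unlimited local computation. Initially a node knows only its incident edges. In each synchronous round it may send $O(\log n)$ bits to each neighbor, whatever the direction or weight of the edge between them~\cite{Peleg}. The underlying undirected graph is connected, and $D$ denotes its hop diameter. Our randomized algorithms succeed with high probability (w.h.p.), and our lower bounds hold for success probability $2/3$.

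\smallskip\noindent\textbf{Notation.}
The graph $G$ is directed, with integer weights $0\le w(u,v)\le W=\mathrm{poly}(n)$. A path $Q$ has weight $w(Q)$ and $|Q|\ge 0$ edges. We write $h=h_{st}$, $P_{st}=\langle v_0,\dots,v_h\rangle$ and $e_i=(v_{i-1},v_i)$. The parts of $P_{st}$ before and after $v_i$ have weights $\sigma_i$ and $\tau_i$. Deleting the edges of $P_{st}$ from $G$ gives the graph $G^-$, with distances $d^-(u,v)$.

\begin{definition}
Let $r_i$ be the $s$-$t$ distance in $G-e_i$, possibly $\infty$.

\textbf{RPaths}: for each $1\le i\le h$, node $v_i$ outputs $r_i$.

\textbf{2-SiSP}: node $s$ outputs $\min_i r_i$.

\noindent A $(1+\epsilon)$-approximation may replace each required output $r$ by a number in $[r,(1+\epsilon)r]$.
\end{definition}

As in~\cite{CCD}, our algorithms assume only that each node knows which of its edges lie on $P_{st}$. Our lower bounds hold even if every node knows all of $P_{st}$, as in~\cite{MR}. Sending all $h$ outputs to all nodes costs $O(h+D)$ more rounds, which is within our bound for exact weighted RPaths. An RPaths algorithm solves 2-SiSP in $O(D)$ more rounds.

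\begin{definition}\label{def:inst}
An \textbf{instance} in a weighted directed graph is a node set $A$ with initial values $c(v)$, $v\in A$, each a polynomially bounded non-negative integer or $\infty$. A path $Q$ inside $A$ that starts at $u$ has value $\val(Q)=c(u)+w(Q)$. Let $\delta_c(v)$ be the least value of such a path ending at $v$, and let $\delta^H_c(v)$ be the least value when $|Q|\le H$. An \textbf{$H$-solution} gives each $v\in A$ a value $\hd(v)$, an integer or $\infty$, with
\[\delta_c(v)\le \hd(v)\le\delta_c^H(v).\]
A \textbf{batch of load $K$} is a family of instances with $O(\log n)$-bit names in which each node belongs to at most $K$ instances. A node knows the names of its instances and its initial values in them.
\end{definition}

\begin{note}\label{note:tools}
We use the following known results.
\begin{enumerate}[label=(\roman*),nosep]
\item Broadcasting $M$ messages to all nodes, or computing $M$ global minima, takes $O(M+D)$ rounds~\cite{Peleg}. We may thus assume that all nodes know $n$ and $h$, and know $D$ up to a factor of 2.
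\item Polynomially many algorithms, each running for at most $R$ rounds and together sending at most $C$ messages over each edge, can be run together in $\Ot(R+C)$ rounds w.h.p.~\cite{Ghaffari}.
\item Let $SSSP(n,D)$ be the round complexity of exact single source shortest paths in directed weighted graphs with at most $n$ nodes and undirected diameter at most $D$. Then $SSSP(n,D)=\Ot(\sqrt n+D+n^{2/5+o(1)}D^{2/5})$~\cite{CF,RHM}.
\item Two parties with shared randomness need $\Omega(M)$ bits of communication to decide whether their subsets of an $M$-element universe are disjoint~\cite{Razborov}.
\end{enumerate}
\end{note}

\subsection{Our Results}

Table~\ref{tab:results} compares our bounds with those of~\cite{MR,CCD}. For $0\le\epsilon\le1$ we define
\[
k=\min\left(h_{st},\lceil 1/\epsilon\rceil\right),\qquad T(n,k)=\min\left(\sqrt{nk},\; n^{2/3}+k\right).
\]
The exact problem is the case $\epsilon=0$, where $k=h_{st}$. Up to constants, $T(n,k)$ is $\sqrt{nk}$ for $k\le n^{1/3}$, stays at $n^{2/3}$ for $n^{1/3}\le k\le n^{2/3}$, and is $k$ after that.

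\begin{table}[t]
\caption{{\it Round complexity of RPaths and 2-SiSP for polylogarithmic $D$.}}
\label{tab:results}
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{1.6cm}|p{4.6cm}|p{3.9cm}|p{4.3cm}|}\hline
\textbf{Accuracy} & \textbf{Earlier Lower Bound} & \textbf{Earlier Upper Bound} & \textbf{This Paper}\\ \hline\hline
\multicolumn{4}{|c|}{\textbf{Directed Weighted Graphs} [Theorem~\ref{thm:main}]}\\ \hline
exact & $\Omt(\sqrt n)$; $\Omt(n)$ if $h_{st}=\Theta(n)$~\cite{MR} & $\Ot(\min(n,h_{st}\sqrt n))$~\cite{MR} & $\Tht(\min(\sqrt{nh_{st}},\,n^{2/3}+h_{st}))$\\ \hline
constant $\epsilon$ & $\Omt(\sqrt n)$~\cite{MR} & $\Ot(\sqrt{nh_{st}})$~\cite{MR}, $\Ot(n^{2/3})$~\cite{CCD} & $\Tht(\sqrt n)$\\ \hline
any $\epsilon$ & & & $\Tht(T(n,k))$\\ \hline
\multicolumn{4}{|c|}{\textbf{Directed Unweighted Graphs} [Theorem~\ref{thm:unw}]}\\ \hline
exact & $\Omt(\sqrt n)$~\cite{MR};\newline $\Omt(n^{2/3})$ if $h_{st}=\Theta(n^{2/3})$~\cite{CCD} & $\Ot(h_{st}\sqrt n)$~\cite{MR}, $\Ot(n^{2/3})$~\cite{CCD} & $\Tht(\min(\sqrt{nh_{st}},\,n^{2/3}))$\\ \hline
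\end{tabular}
\end{table}

\medskip\noindent\textbf{Directed Weighted Graphs.}
Our main theorem treats exact and approximate computation together.

\begin{theorem}\label{thm:main}
Let $0\le \epsilon\le 1$. Consider $(1+\epsilon)$-approximate RPaths or 2-SiSP in directed weighted graphs with $n$ nodes, undirected diameter at most $D$, and an input path of $h_{st}$ edges.
\begin{enumerate}[label=\Alph*.,ref=\Alph*]
\item\label{main:lb} For all $1\le h_{st}\le n/2$ and $2\log n\le D\le n$, every randomized algorithm needs $\Omega\left(T(n,k)/\log^2 n+D\right)$ rounds.
\item\label{main:ub} There is a randomized algorithm that takes $\Ot\left(T(n,k)+\sqrt n\,D^{1/4}+D\right)$ rounds.
\item\label{main:sssp} There is a randomized algorithm that takes $\Ot\big(k\cdot SSSP(\Ot(nk),2D+2)+\sqrt n+D\big)$ rounds. For constant $\epsilon>0$ this is $\Ot(\sqrt n+D+n^{2/5+o(1)}D^{2/5})$, for every $h_{st}$.
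\end{enumerate}
\end{theorem}

The complexity is therefore $\Tht(T(n,k)+D)$ when $k\ge n^{1/3}$, when $D=\Ot(k^2)$, and when $D\ge n^{2/3}$. For constant $\epsilon$ it is also $\Tht(\sqrt n)$ when $D\le n^{1/4-\Omega(1)}$. For the other diameters a gap remains, as it does for directed reachability (see Section~\ref{sec:concl}).

\medskip\noindent\textbf{Directed Unweighted Graphs.}
Chang et al.~\cite{CCD} solve exact RPaths in these graphs in $\Ot(n^{2/3}+D)$ rounds w.h.p., and prove a matching lower bound with $h_{st}=\Theta(n^{2/3})$. We show that this lower bound already holds at $h_{st}=n^{1/3}$, and we find the bound for shorter paths.

\begin{theorem}\label{thm:unw}
Consider exact RPaths or 2-SiSP in directed unweighted graphs, and let $T'=\min(\sqrt{nh_{st}},n^{2/3})$.
\begin{enumerate}[label=\Alph*.,ref=\Alph*]
\item\label{unw:lb} For $h_{st}$ and $D$ as in Theorem~\ref{thm:main}.\ref{main:lb}, every randomized algorithm needs $\Omega(T'/\log^2 n+D)$ rounds.
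\item\label{unw:ub} There is a randomized algorithm that takes $\Ot(T'+\sqrt n\,D^{1/4}+D)$ rounds.
\end{enumerate}
\end{theorem}

Part~\ref{unw:ub} is the better of Theorem~\ref{thm:main}.\ref{main:ub} and the algorithm of~\cite{CCD}, so only Part~\ref{unw:lb} needs a separate proof.

\medskip\noindent\textbf{Hop-Limited Shortest Paths.}
Bellman-Ford finds an $H$-solution in $H$ rounds, but it may send $H$ messages over an edge. We reduce this number to $O(\log^2 n)$ without any loss of accuracy.

\begin{theorem}\label{thm:hop}
For $1\le H\le n$, an $H$-solution of an instance can be computed deterministically in $O(H\log^4 n)$ rounds, with each node sending $O(\log^2 n)$ messages. Each message goes to all out-neighbors of its sender, and the weight of an edge needs to be known only at its head. Hence, by Note~\ref{note:tools}(ii), $H$-solutions for a batch of load $K$ can be computed in $\Ot(H+K)$ rounds w.h.p.
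\end{theorem}

\subsection{Prior Work}

In the sequential setting, Roditty and Zwick~\cite{RZ} solved directed unweighted RPaths by treating short and long detours separately. The algorithms of~\cite{MR,CCD} use this division, and so does ours. Bernstein~\cite{Bernstein} gave a near-linear time $(1+\epsilon)$-approximation for directed weighted RPaths. Theorem~\ref{thm:main}.\ref{main:sssp} is a distributed counterpart of his result.

In the CONGEST model, Nanongkai~\cite{Nanongkai} computes $(1+\epsilon)$-approximate $H$-hop distances with polylogarithmic congestion, but the number of rounds is proportional to $1/\epsilon$. The exact hop-limited algorithms of Agarwal and Ramachandran~\cite{AR} depend polynomially on the largest distance. Ghaffari and Trygub~\cite{GT} compute exact SSSP with polylogarithmic congestion in $\Ot(n)$ rounds, which corresponds to $H=n$. Our $H$-solutions slightly strengthen the hop-accurate estimates that Bernstein and Nanongkai~\cite{BN} obtain from Bellman-Ford. The term $\sqrt nD^{1/4}$ also appears in the SSSP bound of Chechik and Mukhtar~\cite{CM}. For shortest paths from $\kappa$ sources, Manoharan and Ramachandran proved an $\Omt(\sqrt{n\kappa})$ lower bound~\cite{MRdso}. For $\kappa\ge n^{1/3}$, their algorithms for unweighted graphs and for approximate distances match it~\cite{MRmwc}.

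\subsection{Our Techniques}

\noindent\textbf{CONGEST Lower Bounds.}
We reduce from Set Disjointness in the framework of Das Sarma et al.~\cite{DHK}. Our graph combines three earlier ideas: the graded weights for leaving and rejoining $P_{st}$ from~\cite{MR}, the long paths in both directions from~\cite{CCD}, and the bipartite input graphs at both ends of such paths from~\cite{MRdso}. Two settings of its parameters give all three regimes of $T(n,k)$.

\smallskip\noindent\textbf{CONGEST Algorithms.}
A detour around $e_i$ may start at any of $v_0,\dots,v_{i-1}$, so RPaths involves $h$ shortest path problems with nested source sets. We solve them by divide and conquer on $i$, dropping a node from an interval once its distance is nearly constant there. This method comes from sequential algorithms for offline incremental shortest paths~\cite{GK,MMN}. We show that it works with $H$-solutions in place of exact distances, and that it yields $O(\log n)$ batches of load $\Ot(k)$. Long detours are handled by sampling~\cite{UY}.

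To obtain the right dependence on $k$ we cannot lose a factor of $1/\epsilon$ when solving a batch, and this is why we need Theorem~\ref{thm:hop}. Its proof uses half of a distance estimate as a potential, following Klein and Subramanian~\cite{KS}. It restores the triangle inequality by searching in level sets of the estimate, following Rozho\v{n} et al.~\cite{RHM}. The obstacle is that a violation of the triangle inequality may be spread over far more than $H$ edges. We remove each node at which a large violation is found, and we show that the violation pays for the error of a coarse search along all $H$-edge paths through that node. Among the remaining nodes, searches of depth $\Ot(H)$ suffice.

\subsubsection{Roadmap}
Section~\ref{sec:lb} proves the lower bounds. Section~\ref{sec:ub} gives the RPaths algorithms, assuming Theorem~\ref{thm:hop}. Section~\ref{sec:hop} proves Theorem~\ref{thm:hop} and does not depend on Section~\ref{sec:rp}. Section~\ref{sec:concl} lists open problems.

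\section{Replacement Paths}\label{sec:rp}

Both our lower and upper bounds use the standard description of replacement paths by detours.

\begin{lemma}\label{lem:detour}
For every $i$, $r_i=\min_{a<i\le b}\left(\sigma_a+d^-(v_a,v_b)+\tau_b\right)$. If $r_i$ is finite, the minimum is attained by a $v_a$-$v_b$ path in $G^-$ with no interior node on $P_{st}$.
\end{lemma}
\begin{proof}
Every finite term is the weight of an $s$-$t$ walk that avoids $e_i$. Conversely, take a shortest $s$-$t$ path that avoids $e_i$. Let $v_b$ be its first node in $\{v_i,\dots,v_h\}$, and let $v_a$ be its last node on $P_{st}$ before $v_b$. Then $a<i$, and the part from $v_a$ to $v_b$ lies in $G^-$ and has no interior node on $P_{st}$. The other two parts have weights at least $\sigma_a$ and $\tau_b$, since $P_{st}$ is a shortest path.
\end{proof}

\subsection{Lower Bounds for Replacement Paths}\label{sec:lb}

\subsubsection{Directed Weighted Replacement Paths}

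Let $\kappa\le \min(h,q)$ be a positive integer, and let $L\ge2$ be a power of two. Alice and Bob hold sets $S_a,S_b\subseteq\{1,\dots,\kappa\}\times\{1,\dots,q\}$. We build a graph from layers $1,\dots,L$ and a tree. All weights are 0 unless stated otherwise.
\begin{itemize}
\item Layer 1 contains $P_{st}$ and nodes $u_1,\dots,u_\kappa$.
\item For each $j\le q$ there is a forward path $\langle f_{j,1},\dots,f_{j,L}\rangle$, and for each $i\le\kappa$ there is a return path $\langle g_{i,L},\dots,g_{i,1}\rangle$. The second index of a node is its layer.
\item For each $i\le\kappa$ there is an edge $(v_{i-1},u_i)$ of weight $\kappa-i$ and an edge $(g_{i,1},v_i)$ of weight $i$.
\item The edge $(u_i,f_{j,1})$ is present iff $(i,j)\in S_a$. The edge $(f_{j,L},g_{i,L})$ is present iff $(i,j)\in S_b$.
\item A complete binary tree, with leaves $1,\dots,L$ from left to right, is directed away from its root. Leaf $l$ has an edge to every node of layer $l$.
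\end{itemize}
This uses at most $h+5qL$ nodes. We pad layer 1 to reach exactly $n$ nodes. The undirected diameter is at most $2\log L+2$, and no tree node is reachable from $s$.

\begin{lemma}\label{lem:gap}
If $S_a\cap S_b\neq\emptyset$, then $\min_i r_i=\kappa$. Otherwise $\min_i r_i\ge\kappa+1$, and $\min_i r_i=\infty$ if $\kappa=1$.
\end{lemma}
\begin{proof}
A detour as in Lemma~\ref{lem:detour} goes from some $v_{i-1}$ through $u_i$, a forward path $j$ and a return path $i'$ to $v_{i'}$, where $i\le i'\le\kappa$. It exists iff $(i,j)\in S_a$ and $(i',j)\in S_b$, and it gives an $s$-$t$ path of weight $\kappa+i'-i$. A detour with $i'=i$ exists iff the sets intersect.
\end{proof}

The next lemma is the simulation argument of~\cite{DHK}, adapted to our graph.

\begin{lemma}\label{lem:sim}
If an algorithm runs on this graph for $R\le L/2-1$ rounds, then Alice can learn the outputs of all nodes in layer 1 by exchanging $O(R\log^2 n)$ bits with Bob.
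\end{lemma}
\begin{proof}
Let $V^a_r$ consist of layers $1,\dots,L-1-r$, their leaves, and all ancestors of these leaves. Define $V^b_r$ in the same way from layers $2+r,\dots,L$. We maintain that Alice knows the states of $V^a_r$ after $r$ rounds, and Bob knows those of $V^b_r$. This holds for $r=0$ with shared randomness, because $S_b$ affects only layer $L$ and $S_a$ affects only layer 1.

To simulate round $r+1$, Alice needs the messages that enter $V^a_{r+1}$ from outside $V^a_r$. The sender of such a message is the right child of an ancestor of leaf $L-2-r$, and all leaves below the sender have index at least $L-r\ge 2+r$. So there are at most $\log L$ such messages, and their senders lie in $V^b_r$. Bob sends them to Alice. The other direction is symmetric, and $V^a_R$ contains layer 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.\ref{main:lb}]
Let $n$ be large. If $\kappa\le k/2$ then $\epsilon\kappa<1$, so $(1+\epsilon)\kappa<\kappa+1$. Hence, by Lemma~\ref{lem:gap}, the outputs on $P_{st}$ decide disjointness whenever $\kappa=1$ or $\kappa\le k/2$. This requires $\Omega(\kappa q)$ bits of communication.

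First take $\kappa=\max(1,\lfloor\min(k,n^{1/3})/2\rfloor)$ and $q=\lfloor\sqrt{n/\kappa}\rfloor$, and let $L$ be the largest power of two that is at most $\sqrt{n\kappa}/20$. Then $\kappa\le q$, $5qL\le n/4$, and the diameter is at most $2\log n$. By Lemma~\ref{lem:sim}, the number of rounds is
\[
\Omega\left(\min\left(L,\frac{\kappa q}{\log^2 n}\right)\right)=\Omega\left(\frac{\min(\sqrt{nk},n^{2/3})}{\log^2 n}\right).
\]

Next, for $k\ge20$, take $\kappa=q=\lfloor k/20\rfloor$ and $L=2$, so that $5qL\le n/4$. Bob simulates layer 2 and its leaf, and Alice simulates the rest. The cut has $2\kappa+1$ edges, so $\Omega(k/\log n)$ rounds are needed. Since $T(n,k)\le\min(\sqrt{nk},n^{2/3})+k$, these two bounds give $\Omega(T(n,k)/\log^2n)$.

For the term $\Omega(D)$ we use a graph with unit weights. It consists of $P_{st}$, a second path of $\lfloor D/4\rfloor$ edges from $v_0$ to $v_1$, and a node with edges to all of $P_{st}$ and to the padding nodes. Reversing the middle edge of the second path changes $r_1$ and $\min_i r_i$ from finite to infinite. No node of $P_{st}$ can detect this change in $o(D)$ rounds.
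\end{proof}

\subsubsection{Directed Unweighted Replacement Paths}

\begin{proof}[Proof of Theorem~\ref{thm:unw}.\ref{unw:lb}]
Use the first choice of parameters above, with $k=h$ and unit weights. Replace $(v_{i-1},u_i)$ by a path of $2(\kappa-i)+1$ edges, and $(g_{i,1},v_i)$ by a path of $2i$ edges. The fewer than $2\kappa^2\le n/4$ new nodes are placed in layer 1. Every detour is longer than the part of $P_{st}$ that it skips, so $P_{st}$ is still a shortest path. The detour in Lemma~\ref{lem:gap} now gives an $s$-$t$ path of length $h+2\kappa+2L+(i'-i)$. Thus the exact output decides disjointness, and Lemma~\ref{lem:sim} gives $\Omega(T'/\log^2n)$ rounds. The graph used for $\Omega(D)$ is already unweighted.
\end{proof}

\subsection{Upper Bounds for Replacement Paths}\label{sec:ub}

Each $v_i$ first learns $i$, $\sigma_i$ and $\tau_i$ in $\Ot(\sqrt n+D)$ rounds as in~\cite{CCD}: cut $P_{st}$ at nodes sampled with probability $1/\sqrt n$, scan the pieces in parallel, and broadcast the endpoints, hop length and weight of each piece. Put $\epsilon'=\epsilon/3$, and define the forward and backward distances
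\[
F_i(v)=\min_{a<i}\left(\sigma_a+d^-(v_a,v)\right),\qquad B_i(v)=\min_{b\ge i}\left(d^-(v,v_b)+\tau_b\right).
\]
We write $F^H_i$ and $B^H_i$ when the path in $G^-$ may have at most $H$ edges.

\subsubsection{Nested Source Sets}

The next lemma adapts the divide and conquer method of~\cite{GK,MMN} to $H$-solutions.

\begin{lemma}\label{lem:nested}
Let $c_1\ge c_2\ge\dots\ge c_h$ be initial values on all nodes of a weighted directed graph, with each node knowing its own values. Each node $v$ can compute $X_1(v)\ge\dots\ge X_h(v)$, a sequence with $\Ot(k)$ distinct values, such that
\[\delta_{c_i}(v)\le X_i(v)\le(1+\epsilon')\,\delta^H_{c_i}(v).\]
The computation has $O(\log n)$ stages. In a stage we find $H$-solutions for one batch of load $\Ot(k)$, and then each node sends the same $\Ot(k)$ messages to all its out-neighbors.
\end{lemma}
\begin{proof}
Let $M=2^\ell$ be the least power of two greater than $h$. Put $c_i=c_h$ for $i>h$, and $\eta=\epsilon'/(2\ell)$, so that $(1+\eta)^\ell\le1+\epsilon'\le2$. Choose $U=\mathrm{poly}(n)$ such that every finite $\delta^H_{c_i}(v)$ is at most $U/2$. Start with $X_0\equiv\infty$ and $X_M\equiv0$.

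Before stage $j=1,\dots,\ell$, the indices treated so far divide $[0,M]$ into $2^{j-1}$ intervals. Consider one of them, $[p,q]$, with midpoint $m$. Call $v$ \emph{active} in it if $X_p(v)>(1+\eta)X_q(v)$. Form an instance on the active nodes, with initial values
\[
\min\Big(c_m(v),\ \min_{(u,v)}\big(X_p(u)+w(u,v)\big)\Big),
\]
where $u$ ranges over all in-neighbors of $v$, active or not. Let $\hd$ be an $H$-solution of this instance, with values above $U$ then changed to $\infty$. Set
\[
X_m(v)=\begin{cases}\max\big(X_q(v),\min(X_p(v),\hd(v))\big)&\text{if $v$ is active,}\\ X_p(v)&\text{otherwise.}\end{cases}
\]
An active node sends $(m,X_m(v))$ to its out-neighbors. They can infer the values of an inactive node themselves.

\smallskip\noindent\textbf{\textit{Correctness:}}
The sequence at each node remains non-increasing. We show by induction on $j$ that $\delta_{c_m}\le X_m\le(1+\eta)^j\delta^H_{c_m}$. The induction hypothesis and the monotonicity of the $c_i$ give
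\[X_p\ge\delta_{c_m}\qquad\text{and}\qquad X_q\le(1+\eta)^{j-1}\delta^H_{c_m}.\]
These hold trivially for $p=0$ and $q=M$, respectively. By the first inequality, every initial value of the instance is at least $\delta_{c_m}$. Hence $\hd\ge\delta_{c_m}$ and $X_m\ge\delta_{c_m}$. By the second, every inactive node $u$ has
\begin{equation}\label{eq:inactive}
X_m(u)=X_p(u)\le(1+\eta)X_q(u)\le(1+\eta)^j\delta^H_{c_m}(u).
\end{equation}
Now let $v$ be active with $\delta^H_{c_m}(v)$ finite, and let $Q$ be a path attaining this value. If all nodes of $Q$ are active, then $\hd(v)\le\delta^H_{c_m}(v)$. Otherwise let $u$ be the last inactive node of $Q$, and let $Q'$ be the part of $Q$ from $u$ to $v$. The nodes after $u$ form a path of the instance with value at most $X_p(u)+w(Q')$. By~\eqref{eq:inactive} this is at most $(1+\eta)^j\delta^H_{c_m}(v)\le U$. In both cases $\hd(v)$ obeys the required upper bound. So does $X_q(v)$, and therefore so does $X_m(v)$.

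\smallskip\noindent\textbf{\textit{Load:}}
A stage has at most $M/2\le h$ intervals. The sequence at a node is non-increasing, with values in $\{0,\dots,U,\infty\}$. So for $\eta>0$ a node is active in at most $2+\log_{1+\eta}U=O(\epsilon^{-1}\log^2n)$ intervals of a stage. The load is thus $\Ot(k)$. A node acquires a new value only when it is active, which bounds the number of distinct values.
\end{proof}

We apply the lemma to $G^-$, with $c_i(v_a)=\sigma_a$ for $a<i$ and $c_i=\infty$ elsewhere. We also apply it to the reversed graph and reversed path. Each node then knows its values of $X_i$ and $Y_i$, $1\le i\le h$, where
\begin{equation}\label{eq:XY}
F_i\le X_i\le(1+\epsilon')F^H_i,\qquad B_i\le Y_i\le(1+\epsilon')B^H_i.
\end{equation}

\subsubsection{Short Detours}

To combine these values we divide $P_{st}$ into blocks, as is done in~\cite{CCD}. Having both $X$ and $Y$ makes the cost independent of $k$.

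\begin{lemma}\label{lem:short}
Given~\eqref{eq:XY}, in $O(\sqrt n+D)$ rounds each $v_i$ can compute a value $\tilde r_i\ge r_i$ such that $\tilde r_i\le(1+\epsilon')(\sigma_a+w(Q)+\tau_b)$ for all $a<i\le b$ and all $v_a$-$v_b$ paths $Q$ in $G^-$ with $|Q|\le H$.
\end{lemma}
\begin{proof}
Divide $\{1,\dots,h\}$ into $O(\sqrt n)$ blocks of $O(\sqrt n)$ consecutive indices. For $i$ in the block $[p,q]$, let $\tilde r_i$ be the least of
\[
\min_{i\le b\le q}\big(X_i(v_b)+\tau_b\big),\qquad \min_{p\le a<i}\big(\sigma_a+Y_i(v_a)\big),\qquad \min_{b>q}\big(X_p(v_b)+\tau_b\big).
\]
All three are at least $r_i$ by Lemma~\ref{lem:detour}; for the third we use $F_p\ge F_i$. The upper bound for $Q$ follows from the first if $b\le q$, from the second if $a\ge p$, and from the third otherwise. The first two are computed for all $i$ by pipelined scans along $v_p,\dots,v_q$, in all blocks at once, in $O(\sqrt n)$ rounds. The third is one global minimum per block.
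\end{proof}

\subsubsection{Reduction to Single Source Shortest Paths}

\begin{proof}[Proof of Theorem~\ref{thm:main}.\ref{main:sssp}]
With $H=n$, Lemmas~\ref{lem:detour}, \ref{lem:nested} and~\ref{lem:short} solve RPaths. It remains to solve a batch of load $K=\Ot(k)$ exactly.

Build a virtual graph from disjoint copies of all the instances and one copy of an undirected BFS tree of $G$. The tree edges have weight 0 and point away from the root. For each instance containing $v$, add an edge from the tree copy of $v$ to its copy in that instance, with the initial value of $v$ as its weight. If this value is $\infty$, add an edge of weight 0 in the opposite direction instead. Every tree node is at distance 0 from the root, so the distances from the root solve all the instances.

The virtual graph has at most $n(K+1)$ nodes and undirected diameter at most $2D+2$. Each node of $G$ simulates its own copies. Each link then carries $O(K)$ virtual edges, so the batch takes $O(K\cdot SSSP(n(K+1),2D+2))$ rounds.
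\end{proof}

\subsubsection{Long Detours}

Algorithm~\ref{alg:rp} uses a smaller $H$, and finds detours of more than $H$ edges by sampling.

\begin{algorithm}[t]
\caption{$(1+\epsilon)$-Approximate Directed Weighted RPaths, $0\le\epsilon\le1$}\label{alg:rp}
\begin{algorithmic}[1]
\State Set $H=\lceil n^{2/3}\rceil$ if $k\ge n^{1/3}$ (\textbf{Case 1}), and $H=\min\big(n,\big\lceil (n(k+\sqrt D))^{1/2}\big\rceil\big)$ otherwise (\textbf{Case 2}).
\State\label{rp:short} Compute $X_i$, $Y_i$ and $\tilde r_i$ by Lemmas~\ref{lem:nested} and~\ref{lem:short}, solving the batches by Theorem~\ref{thm:hop}.
\State Put each node in $S$ with probability $\min(1,C\log n/H)$, for a large constant $C$.
\State\label{rp:skel} For each $z\in S$, compute an $H$-solution $\hd_z$ in $G^-$ with initial value 0 at $z$ and $\infty$ elsewhere. Do the same in the reversed graph.
\State\label{rp:long} For all $i$ and all $z\in S$, let $v_i$ learn $(1+\epsilon)$-approximations $X'_i(z)$ of $F_i(z)$ and $Y'_i(z)$ of $B_i(z)$.
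\State Node $v_i$ outputs $\min\big(\tilde r_i,\ \min_{z\in S}(X'_i(z)+Y'_i(z))\big)$.
\end{algorithmic}
\end{algorithm}

Before sampling, fix a shortest path in $G^-$ for every ordered pair of nodes that has one. W.h.p.\ $N=|S|=\Ot(n/H)$, and any $H$ consecutive nodes of a fixed path include a node of $S$. We assume this from now on. The \emph{skeleton graph} on $S$ has an edge $(z,z')$ of weight $\hd_z(z')$ whenever this value is finite. The head $z'$ knows the weight. Cutting a fixed path at its sampled nodes gives pieces of at most $H$ edges. Hence distances in the skeleton graph equal those in $G^-$, and for $z\in S$ and $v\in V$,
\begin{align}
d^-(z,v)&=\min_{z'\in S}\big(d^-(z,z')+\hd_{z'}(v)\big),\label{eq:last}\\
F_i(z)&=\min_{z'\in S}\big(F^H_i(z')+d^-(z',z)\big).\label{eq:first}
\end{align}
The minimum is attained at the last sampled node of the relevant fixed path in~\eqref{eq:last}, and at the first in~\eqref{eq:first}.

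\begin{lemma}\label{lem:long}
Line~\ref{rp:long} can be performed w.h.p.\ in $\Ot(H+D)$ rounds.
\end{lemma}
\begin{proof}
\textbf{Case 1.} Here $N=\Ot(n^{1/3})$, and we follow~\cite{CCD}. Broadcast the skeleton graph in $O(N^2+D)$ rounds. By~\eqref{eq:last} and its reversed version, each node $v$ now knows $d^-(z,v)$ and $d^-(v,z)$ for all $z\in S$. For each $z$, the values $F_i(z)$ are prefix minima, and the values $B_i(z)$ are suffix minima, of numbers held along $P_{st}$. Cut $P_{st}$ into $O(n^{1/3})$ pieces of at most $H$ nodes. Pipelined scans find the prefix and suffix minima inside the pieces in $O(H+N)$ rounds. Each piece then broadcasts its $2N$ overall minima, which takes $O(n^{1/3}N+D)$ rounds in total. Now $v_i$ knows $F_i(z)$ and $B_i(z)$ exactly.

\smallskip\noindent\textbf{Case 2.} We describe the computation of $X'$; that of $Y'$ is symmetric. We can run the algorithms of Theorem~\ref{thm:hop} and Lemma~\ref{lem:nested} on the skeleton graph by broadcasting each message to the whole network, since a message is the same for all out-neighbors and only heads use edge weights. We run all instances of a batch in lockstep. A round with $M$ messages in total then costs $O(M+D)$ rounds of $G$. So $\beta$-solutions for a batch of load $K$ on the skeleton graph take $\Ot(\beta D+NK)$ rounds. We choose $\beta=\lceil N/\sqrt D\rceil$.

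We first add shortcuts. Put each node of $S$ in $S'$ with probability $\min(1,C\log n/\beta)$, so that $|S'|=\Ot(\sqrt D)$ w.h.p. Compute a $\beta$-solution on the skeleton graph from each node of $S'$, and broadcast all $N|S'|$ results. By the argument for~\eqref{eq:last}, w.h.p.\ these results determine all distances from $S'$ to $S$. For each $z'\in S'$ and $z\in S$ with $d^-(z',z)$ finite, add an edge $(z',z)$ of that weight. Distances do not change. W.h.p.\ each finite distance is now attained with at most $\beta$ edges: follow a fixed shortest path of the skeleton graph to its first node in $S'$, if it has one, and then take a shortcut.

Apply Lemma~\ref{lem:nested} to this graph, with hop bound $\beta$ and initial values $c_i(z)=X_i(z)$, which are non-increasing in $i$. By~\eqref{eq:XY} and~\eqref{eq:first},
\[F_i(z)\le\delta_{c_i}(z)=\delta^\beta_{c_i}(z)\le(1+\epsilon')F_i(z).\]
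The result $X'_i(z)$ therefore lies between $F_i(z)$ and $(1+\epsilon')^2F_i(z)\le(1+\epsilon)F_i(z)$. The sequence at $z$ is monotone with $\Ot(k)$ distinct values, so $z$ can broadcast it in $\Ot(k)$ messages. The total number of rounds is
\[\Ot\big(\beta D+N\sqrt D+Nk\big)=\Ot\big((n/H)(k+\sqrt D)+D\big)=\Ot(H+D).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.\ref{main:ub}]
\textbf{\textit{Correctness:}} Lemma~\ref{lem:detour} gives $F_i(z)+B_i(z)\ge r_i$ for every $z$, so the output is at least $r_i$. If $r_i$ is finite, take a pair $a<i\le b$ that attains it, and let $Q$ be the fixed $v_a$-$v_b$ path. If $|Q|\le H$, then $\tilde r_i\le(1+\epsilon)r_i$. Otherwise $Q$ contains some $z\in S$. For this node $F_i(z)+B_i(z)=r_i$, so $X'_i(z)+Y'_i(z)\le(1+\epsilon)r_i$.

\smallskip\noindent\textbf{\textit{Round Complexity:}} In both cases $H\ge\sqrt n$, so $N=\Ot(H)$. Line~\ref{rp:short} takes $\Ot(H+k+D)$ rounds, line~\ref{rp:skel} takes $\Ot(H+N)$, and line~\ref{rp:long} takes $\Ot(H+D)$. The total is $\Ot(n^{2/3}+k+D)$ in Case~1, where $T(n,k)=\Theta(n^{2/3}+k)$. It is $\Ot(\sqrt{nk}+\sqrt nD^{1/4}+D)$ in Case~2, where $T(n,k)=\sqrt{nk}$.
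\end{proof}

\section{Hop-Limited Shortest Paths}\label{sec:hop}

In this section we prove Theorem~\ref{thm:hop}. We restrict the graph to the nodes of the instance and write $\delta=\delta_c$. Let $\Lambda=\mathrm{poly}(n)$ be a power of two greater than $nW$ plus the largest finite initial value. We replace infinite initial values by $\Lambda$, and report every output of at least $\Lambda$ as $\infty$. This is valid because all finite values of $\delta_c$ and $\delta^H_c$ are below $\Lambda$, while every path that starts at a changed node has value at least $\Lambda$.

\subsection{The Algorithm}

The only shortest path routine we use is a bucketed search in the style of Dial~\cite{Dial}.

\begin{lemma}\label{lem:search}
Suppose that edges have lengths $\omega\ge\mu>0$, and nodes have real initial values $\psi$ in a known interval $[\alpha,\alpha+R]$. In $\lfloor R/\mu\rfloor+1$ rounds, with one message per node, every $v$ can learn the minimum of $\psi(u)+\omega(Q)$ over all nodes $u$ and all $u$-$v$ paths $Q$, together with $\omega(Q)$ for a minimizing path.
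\end{lemma}
\begin{proof}
Each node keeps the best value it has seen and the length of the corresponding path. It sends this pair in the first round $r\ge1$ at whose start the value is below $\alpha+r\mu$. By induction, a node whose true minimum is below $\alpha+r\mu$ holds it at the start of round $r$: either a minimizing path has no edges, or the previous node on it has minimum below $\alpha+(r-1)\mu$ and has already sent it. In particular only true minima are sent. Every minimum is at most $\alpha+R$.
\end{proof}

We call this procedure a \emph{search}. Algorithm~\ref{alg:hop} keeps an answer $\hd(v)$ at every node, and a working estimate $x(v)$ at every \emph{live} node. At the start of a phase, $x$ violates the triangle inequality by at most $\lambda$ per edge. The phase halves this error. To do so it builds potentials $y_0,y_1,\dots$, starting from $y_0=0$ and moving about halfway towards $x$ in each step. These potentials violate the triangle inequality by less than $\lambda/2$ per edge. Once the potential is within $O(H\lambda)$ of $x$, a single short search gives the new estimate.

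Let $J=O(\log n)$ be the least power of two greater than $\log\Lambda$. In the phase with parameter $\lambda$ we put
\[\Delta=H\lambda,\qquad \mu=\frac{\lambda}{2J},\qquad \Gamma=10J\Delta.\]
Given values $\psi$ on the live nodes, \emph{window} $i$ is the subgraph induced by the live nodes with $\psi\in[(i-1)\Gamma,(i+2)\Gamma)$. Each live node $v$ lies in three windows. Its \emph{home window} is window $\lfloor\psi(v)/\Gamma\rfloor$, which contains every live $z$ with $|\psi(z)-\psi(v)|\le\Gamma$.

\begin{algorithm}[t]
\caption{Computing an $H$-Solution with Low Congestion}\label{alg:hop}
\begin{algorithmic}[1]
\State Set $x\gets c$, $\hd\gets c$ and $\lambda\gets\Lambda$. All nodes are live.
\While{$\lambda\ge1/H$}
  \State Let $V_0$ be the set of live nodes, and set $y_0\gets0$.
  \For{$j=1,\dots,J-1$}
    \State\label{hop:def} Set $\omega(u,v)\gets w(u,v)+j\mu+y_{j-1}(u)-y_{j-1}(v)$ and $\psi\gets(x-y_{j-1})/2$.
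    \State\label{hop:window} Search in every window, with lengths $\omega$ and initial values $\psi$.
    \State Let $\psi'(v)$ be the result for $v$ in its home window, attained by the path $Q_v$.
    \State\label{hop:remove} Remove from the live set each $v$ with $\psi(v)-\psi'(v)+\omega(Q_v)/2>\Delta$.
    \State Set $y_j\gets y_{j-1}+\psi'$ on the live nodes.
  \EndFor
  \State Let $\chi(v)=0$ for nodes removed in this phase, and $\chi(v)=2\Delta$ for live nodes.
  \State\label{hop:repair} Search in $V_0$, with lengths $w(u,v)+2\lambda+x(u)-x(v)$ and initial values $\chi$, to get $\rho$.
  \State\label{hop:answer} Set $\hd\gets\min(\hd,\ x-2\Delta+\rho)$ on $V_0$.
  \State Set $\omega(u,v)\gets w(u,v)+J\mu+y_{J-1}(u)-y_{J-1}(v)$.
  \State\label{hop:final} Search in the live nodes, with lengths $\omega$ and initial values $x-y_{J-1}$, to get $\rho'$.
  \State\label{hop:update} On the live nodes set $x\gets y_{J-1}+\rho'$ and then $\hd\gets\min(\hd,x)$. Set $\lambda\gets\lambda/2$.
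\EndWhile
\State Each node $v$ outputs $\lfloor\hd(v)\rfloor$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

Call a path $Q$ that ends at $v$ \emph{open} if $|Q|\le H$ and $\val(Q)<\hd(v)$. We maintain the following invariants between phases.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} Every node has $\hd(v)\ge\delta(v)$. Every live node has $\hd(v)\le x(v)\le c(v)$.
\item\label{I2} Every edge $(u,v)$ between live nodes has $x(v)\le x(u)+w(u,v)+\lambda$.
\item\label{I3} All nodes of every open path are live.
\end{enumerate}
They hold initially, because $0\le c\le\Lambda$. By \ref{I1} and \ref{I2}, a path $Q$ of live nodes that ends at $v$ satisfies
\begin{equation}\label{eq:path}
x(v)\le\val(Q)+\lambda|Q|.
\end{equation}

\begin{lemma}\label{lem:step}
Suppose the invariants hold at the start of a phase. Then for $0\le j\le J-1$, after $j$ steps of the inner loop:
\begin{enumerate}[label=(\alph*),nosep]
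\item every edge $(u,v)$ between live nodes has $y_j(v)\le y_j(u)+w(u,v)+j\mu$;
\item every live node has $0\le x(v)-y_j(v)\le\Lambda/2^j+2\Delta$;
\item every node removed so far in this phase has $\delta(v)<x(v)-2\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j=0$ this follows from $w\ge0$ and $0\le x\le\Lambda$. Consider step $j\ge1$. By (a) for $j-1$ we have $\omega\ge\mu$, so Lemma~\ref{lem:search} applies in every window. Paths with no edges are allowed, so $\psi'\le\psi$. Hence a node $v$ that survives line~\ref{hop:remove} has
\begin{equation}\label{eq:survive}
\psi(v)-\Delta\le\psi'(v)\le\psi(v)\qquad\text{and}\qquad\omega(Q_v)\le2\Delta.
\end{equation}

\emph{Part (b).} We have $x-y_j=2\psi-\psi'$, which lies in $[\psi,\psi+\Delta]$ by~\eqref{eq:survive}. By (b) for $j-1$, $0\le\psi\le\Lambda/2^j+\Delta$.

\emph{Part (c).} Let $v$ be removed in this step, and let $Q_v$ start at $u$. Since $\psi'(v)=\psi(u)+\omega(Q_v)$, the removal rule gives
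\[
2\Delta<2\psi(v)-2\psi(u)-\omega(Q_v)=x(v)-x(u)-w(Q_v)-j\mu|Q_v|.
\]
By \ref{I1}, $\delta(v)\le\delta(u)+w(Q_v)\le x(u)+w(Q_v)<x(v)-2\Delta$.

\emph{Part (a).} Consider any edge $(z,z')$ between nodes that were live at the start of the step. From \ref{I2} and $\lambda=2J\mu\le2J\omega(z,z')$ we get
\begin{equation}\label{eq:lip}
\psi(z')-\psi(z)\le\frac{\omega(z,z')+\lambda}{2}\le2J\,\omega(z,z').
\end{equation}
Now let $(u,v)$ be an edge between surviving nodes. Part (a) is equivalent to $\psi'(v)\le\psi'(u)+\omega(u,v)$. Suppose this fails. Then by~\eqref{eq:survive} and~\eqref{eq:lip},
\[
\psi(u)-\Delta+\omega(u,v)\le\psi'(u)+\omega(u,v)<\psi'(v)\le\psi(v)\le\psi(u)+\frac{\omega(u,v)+\lambda}{2}.
\]
Hence $\omega(u,v)<2\Delta+\lambda\le3\Delta$. Let $Q$ be the walk formed by $Q_u$ and the edge $(u,v)$, and let $z_0$ be its first node. Then $\omega(Q)\le5\Delta$, and $\psi(z_0)\le\psi'(u)<\psi(v)$. For any node $z$ on $Q$, summing~\eqref{eq:lip} over the edges before $z$ and over the edges after $z$ gives
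\[
\psi(z)\le\psi(z_0)+10J\Delta\le\psi(v)+\Gamma\qquad\text{and}\qquad\psi(v)\le\psi(z)+\Gamma.
\]
So $Q$ lies in the home window of $v$. Therefore $\psi'(v)\le\psi(z_0)+\omega(Q)=\psi'(u)+\omega(u,v)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:phase}
If the invariants hold for $\lambda$ at the start of a phase, then they hold for $\lambda/2$ at its end.
\end{lemma}
\begin{proof}
Let $x$ denote the estimate at the start of the phase. By \ref{I2}, the lengths in line~\ref{hop:repair} are at least $\lambda$. The potentials telescope, so the value offered to $v$ in line~\ref{hop:answer} is
\begin{equation}\label{eq:repair}
\min_{u,\,Q'}\big(x(u)-2\Delta+\chi(u)+w(Q')+2\lambda|Q'|\big),
\end{equation}
taken over all $u$-$v$ paths $Q'$ inside $V_0$. We have $x(u)-2\Delta+\chi(u)\ge\delta(u)$, by \ref{I1} if $u$ is still live and by Lemma~\ref{lem:step}(c) otherwise. So~\eqref{eq:repair} is at least $\delta(v)$.

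Let $Q$ be a path ending at $v$ that was open at the start of the phase, so that it lies in $V_0$. Suppose it contains a node $u$ that is removed in this phase. Apply~\eqref{eq:path} to the part of $Q$ up to $u$, and take $Q'$ to be the rest of $Q$. This shows that~\eqref{eq:repair} is at most
\[\val(Q)+2\lambda|Q|-2\Delta\le\val(Q).\]
So $Q$ is no longer open. Since $\hd$ never increases, no path becomes open. This proves \ref{I3}.

By Lemma~\ref{lem:step}(a), the lengths in line~\ref{hop:final} are at least $\mu$. Since $J\mu=\lambda/2$, the new estimate at $v$ in line~\ref{hop:update} is
\[\min_{u,\,Q'}\big(x(u)+w(Q')+(\lambda/2)|Q'|\big),\]
taken over all $u$-$v$ paths $Q'$ of live nodes. This value lies between $\delta(v)$ and $x(v)$, which gives \ref{I1}. It is an exact shortest path value for the weights $w+\lambda/2$, which gives \ref{I2} for $\lambda/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hop}]
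\textbf{\textit{Correctness:}} At termination the invariants hold with $\lambda<1/H$. Since $\delta(v)$ is an integer, \ref{I1} gives $\lfloor\hd(v)\rfloor\ge\delta(v)$. Let $Q$ be a path of at most $H$ edges that ends at $v$. If $Q$ is not open, then $\hd(v)\le\val(Q)$. If it is open, then \ref{I3} and~\eqref{eq:path} give $\hd(v)\le x(v)<\val(Q)+1$. In both cases $\lfloor\hd(v)\rfloor\le\val(Q)$.

\smallskip\noindent\textbf{\textit{Round Complexity:}} There are $O(\log(\Lambda H))=O(\log n)$ phases, each with $J-1$ steps. The initial values in a window span at most $3\Gamma$, so line~\ref{hop:window} takes $O(\Gamma/\mu)=O(HJ^2)$ rounds. All windows run together with a constant slowdown, because a node lies in only three of them. Line~\ref{hop:repair} takes $O(\Delta/\lambda)=O(H)$ rounds. We have $\Lambda/2^{J-1}\le1\le\Delta$, so by Lemma~\ref{lem:step}(b) the initial values in line~\ref{hop:final} lie in $[0,3\Delta]$, and that line takes $O(HJ)$ rounds. The total is $O(H\log^4n)$.

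Each time a search line is executed, a node sends $O(1)$ messages. These include its current $x$ and $y$ values, from which the head of each edge computes the length of the edge. This gives $O(\log^2n)$ messages per node. Finally, $\lambda$ and $\mu$ are powers of two, $x$ is always a multiple of $\min(1,\lambda)$ at the start of a phase, and $y_j$ is a multiple of $2^{-j}\min(1,\mu)$. All values are polynomially bounded, so each fits in $O(\log n)$ bits.
\end{proof}

\section{Conclusion and Further Research}\label{sec:concl}

We have determined, up to polylog factors, how the round complexity of directed weighted RPaths and 2-SiSP depends on $n$, $h_{st}$ and $\epsilon$ in networks of polylogarithmic diameter, and in all networks when $k\ge n^{1/3}$. The following questions remain.
\begin{itemize}
\item Is $\Tht(T(n,k)+D)$ the right bound for every $D$? We have not proved this in general for $k^2\ll D\ll n^{2/3}$. For $k=O(1)$ it would give an $\Ot(\sqrt n+D)$ round algorithm for directed $s$-$t$ reachability, which to our knowledge is open. To see this, follow~\cite{MR} and take as $P_{st}$ a directed zero-weight copy, on new interior nodes, of a shortest undirected $s$-$t$ path. Then 2-SiSP is finite iff $t$ is reachable from $s$ in the original graph. In the other direction, any faster directed SSSP algorithm carries over to RPaths with constant $\epsilon$ through Theorem~\ref{thm:main}.\ref{main:sssp}.
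\item Can our upper bounds be achieved deterministically? Algorithm~\ref{alg:hop} is deterministic, but we use randomness to schedule a batch and to choose the skeleton graph.
\end{itemize}

\end{document}
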